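# Pure $E_0$-semigroups in every cocycle conjugacy class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be an $E_0$-semigroup on $\mathcal B(H)$ which does not consist of automorphisms, and let $\alpha^h$ be obtained by adding $i[h,\cdot\,]$ to its generator. We show that for a generic compact self-adjoint $h$, the semigroup $\alpha^h$ is pure and has no normal invariant state. Thus the behavior that Arveson found for the CCR heat flow occurs in every nontrivial cocycle conjugacy class, including those of type III. Compactness cannot be replaced by any prescribed decay of singular values.

For another dense set of compact $h$, the semigroup $\alpha^h$ has an absorbing state. The main tool is a Weyl–von Neumann theorem for $E_0$-semigroups. We also prove Arveson's conjecture on the eigenvalue lists of absorbing states.

## 1. Discussion, main results

Let $\alpha=\{\alpha_t:t\ge0\}$ be an $E_0$-semigroup on $\mathcal B(H)$, where $H$ is separable and infinite dimensional. A bounded self-adjoint operator $h$ determines a unitary $\alpha$-cocycle $U^h$, and hence an $E_0$-semigroup $\alpha^h$, by

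$$U^h_t=\mathbf 1+i\int_0^tU^h_s\alpha_s(h)\,ds,\qquad \alpha^h_t(x)=U^h_t\alpha_t(x)U_t^{h*}.\tag{1.1}$$

The generator of $\alpha^h$ is that of $\alpha$ plus $i[h,\cdot\,]$. One has $(\alpha^h)^k=\alpha^{h+k}$ and $\|U^h_t-U^k_t\|\le t\|h-k\|$.

One calls $\alpha$ *pure* if $\bigcap_t\alpha_t(\mathcal B(H))=\mathbb C\mathbf 1$. By [2], this is equivalent to

$$\lim_{t\to\infty}\|\rho_1\circ\alpha_t-\rho_2\circ\alpha_t\|=0\quad\text{for all normal states }\rho_1,\rho_2.\tag{1.2}$$

A normal state $\omega$ is *absorbing* if $\|\rho\circ\alpha_t-\omega\|\to0$ for every normal state $\rho$. Such a state exists exactly when $\alpha$ is pure and has a normal invariant state.

Arveson [1] proved that the minimal dilation of the CCR heat flow is pure and has no normal invariant state. Markiewicz [13] showed that this example is cocycle conjugate to the CAR/CCR flow of index two. Our main result removes the restriction on the class and shows that such examples are typical.

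Call $\alpha$ *proper* if it does not consist of automorphisms. Let $\mathcal K$ be the real Banach space of compact self-adjoint operators on $H$.

**Theorem 1.3.** *Let $\alpha$ be any proper $E_0$-semigroup.*

1. *For all $h$ in a dense $G_\delta$ subset of $\mathcal K$, the semigroup $\alpha^h$ is pure and has no normal invariant state. Every ball of $\mathcal K$ contains $2^{\aleph_0}$ such operators for which the $\alpha^h$ are mutually nonconjugate.*
2. *The set of $h\in\mathcal K$ for which $\alpha^h$ has an absorbing state is also dense.*

Properness is necessary, since cocycle perturbations of automorphisms are automorphisms. The class of perturbations is sharp as well. For every sequence $\epsilon_n\downarrow0$ there is a proper $\alpha$ which no $h$ with singular values $O(\epsilon_n)$ makes pure (Proposition 4.2).

Theorem 1.3 rests on the following description of cocycle conjugacy.

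**Theorem 1.4.** *Two proper $E_0$-semigroups $\alpha$ and $\beta$ are cocycle conjugate if and only if, for every $\epsilon>0$, there is $h\in\mathcal K$ with $\|h\|<\epsilon$ such that $\alpha^h$ is conjugate to $\beta$.*

An *eigenvalue list* is a decreasing sequence of nonnegative numbers with sum $1$. The list of a normal state is the sequence of eigenvalues of its density operator.

**Theorem 1.5.** *For a proper $E_0$-semigroup $\alpha$, the following are equivalent.*

1. *$\alpha$ is spatial and its index is at least $1$.*
2. *For every eigenvalue list $\Lambda$, there is a dense set of $h\in\mathcal K$ for which $\alpha^h$ has an absorbing state with list $\Lambda$.*
3. *Some cocycle perturbation of $\alpha$ has an absorbing state of finite rank $r\ge2$.*

*Remarks.* Arveson [2, 3] realized every finitely nonzero list for cocycle perturbations of the CAR/CCR flows, and conjectured that finiteness is unnecessary. In [4, §1.4] he posed this as a problem. He also asked there whether every $E_0$-semigroup has a pure cocycle perturbation. Theorem 1.5 settles the first problem, and either part of Theorem 1.3 settles the second for proper semigroups.

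For spatial semigroups, Powers' standard form [16] already gives a cocycle perturbation with an absorbing vector state. Floricel [10] has also worked on the second problem. That paper is cited from memory, and we claim no priority for the bare existence of a pure cocycle perturbation. The contributions here are the control of invariant states in every class, the genericity, and the use of arbitrarily small compact operators.

We do not determine which infinite lists occur when $\alpha$ has index zero or is of type III.

## 2. Absorbing states

We begin with one absorbing state in each class. The cocycle constructed here need not have the form (1.1).

**Theorem 2.1.** *Every proper $E_0$-semigroup $\alpha$ has a cocycle perturbation with an absorbing state.*

The idea is to damp the complement of one vector very strongly, as in the quantum Zeno effect. We then restore the unit with the familiar Perron–Frobenius normalization of positive maps (cf. [9]).

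Fix a unit vector $\xi$, let $p$ be the projection onto $\mathbb C\xi$, and put $q=\mathbf 1-p$. For $\kappa>0$ define $A_t$ and $\psi_t$ by

$$A_t=\mathbf 1-\kappa\int_0^tA_s\alpha_s(q)\,ds,\qquad \psi_t(x)=A_t\alpha_t(x)A_t^*.$$

The $A_t$ are invertible and norm continuous in $t$, and $A_{s+t}=A_s\alpha_s(A_t)$. They are contractions, because the derivative of $A_tA_t^*$ is $-2\kappa A_t\alpha_t(q)A_t^*\le0$. So $\psi$ is a semigroup of normal completely positive contractions.

**Lemma 2.2.** *For a suitable $\kappa$ there are $\mu\in\mathbb R$, a normal state $\varphi$, and an operator $Z\ge0$ with $\varphi(Z)=1$, such that $e^{2\mu t}\psi_t(Z)=Z$ for all $t$ and*

$$\lim_{t\to\infty}\ \sup_{\|x\|\le1}\|e^{2\mu t}\psi_t(x)-\varphi(x)Z\|=0.\tag{2.3}$$

*Proof.* For $r>0$ put $\epsilon(r)=\sup_{s\le r}\|\alpha_s(q)\xi\|$, which tends to $0$ with $r$. The function $G(s)=A_s\alpha_r(q)$, $0\le s\le r$, satisfies

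$$G'(s)=-\kappa G(s)+\kappa A_s\,\alpha_s\big(p\,\alpha_{r-s}(q)\big).$$

The last term has norm at most $\kappa\epsilon(r)$. Hence $\|A_r\alpha_r(q)\|\le e^{-\kappa r}+\epsilon(r)$. Since $x-pxp=qx+pxq$, we obtain

$$\|\psi_r(x)-\langle x\xi,\xi\rangle\psi_r(p)\|\le2\big(e^{-\kappa r}+\epsilon(r)\big)\|x\|.\tag{2.4}$$

The integral equation also gives $\|A_r\xi-\xi\|\le\kappa r\epsilon(r)$. So the number $c=\langle\psi_r(p)\xi,\xi\rangle\le1$ satisfies

$$\sqrt c=\|\alpha_r(p)A_r^*\xi\|\ge|\langle A_r\alpha_r(p)\xi,\xi\rangle|\ge1-(1+\kappa r)\epsilon(r).$$

Choose a large $N$, then a small $r$, and put $\kappa=N/r$. In this way $\psi_r$ can be brought as close as we like, in norm, to the rank one idempotent

$$\Pi_0(x)=c^{-1}\langle x\xi,\xi\rangle\psi_r(p),\qquad\|\Pi_0\|\le2.$$

Outside the open discs of radius $1/4$ about $0$ and $1$, the resolvent of $\Pi_0$ has norm at most $20$. By the Neumann series, we can therefore arrange that the spectrum of $\psi_r$ lies in these discs, and that the Riesz projection $\Pi$ for the disc about $1$ has rank one. The corresponding eigenvalue $\lambda$ is real, because $\psi_r$ preserves adjoints. Thus $\lambda>3/4$, and $\lambda^{-n}\psi_{nr}\to\Pi$ in norm.

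It follows that $\Pi$ is normal and positive. So $\Pi(x)=\varphi(x)Z$, where $Z=\Pi(\mathbf 1)\ge0$ and $\varphi$ is a normal state with $\varphi(Z)=1$.

Each $\psi_t$ commutes with $\Pi$, so it multiplies $Z$ by a scalar. That scalar is nonnegative, continuous and multiplicative in $t$. It therefore equals $e^{-2\mu t}$ for some $\mu$, with $e^{-2\mu r}=\lambda$. Writing $t=nr+s$ with $0\le s<r$ gives (2.3). ∎

*Proof of Theorem 2.1.* For $t>0$ the endomorphism $\alpha_t$ has infinite multiplicity. Since $Z=e^{2\mu t}A_t\alpha_t(Z)A_t^*$ and $A_t$ is invertible, $Z$ has infinite rank. We can therefore write $Z=RR^*$ with $R\in\mathcal B(H)$ injective.

The operator $R_t=e^{\mu t}A_t\alpha_t(R)$ is also injective, and $R_tR_t^*=RR^*$. Hence there is a unique unitary $U_t$ with

$$RU_t=e^{\mu t}A_t\alpha_t(R).$$

We have $RU_s\alpha_s(U_t)=e^{\mu s}A_s\alpha_s(RU_t)=RU_{s+t}$, so $U$ satisfies the cocycle identity. It is strongly continuous, because $U_t^*R^*=R_t^*$ is strongly continuous and $R^*$ has dense range.

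Put $\beta_t(x)=U_t\alpha_t(x)U_t^*$, and let $\omega$ be the normal state $\omega(x)=\varphi(RxR^*)$. By (2.3),

$$R\beta_t(x)R^*=e^{2\mu t}\psi_t(RxR^*)\longrightarrow\omega(x)RR^*$$

in norm, uniformly for $\|x\|\le1$. Thus $\|\rho\circ\beta_t-\omega\|\to0$ whenever $\rho$ is the state of a unit vector in the range of $R^*$. Convex combinations of these states are norm dense in the normal states, so $\omega$ is absorbing. ∎

## 3. Approximate equivalence of representations

The Weyl–von Neumann theorem implies that two self-adjoint operators with spectrum $\mathbb R$ become unitarily equivalent after an arbitrarily small compact perturbation. In this section we prove the same for representations of a product system.

We use the following standard facts from [5]. The product system $E$ of a proper $\alpha$ has infinite dimensional fibers

$$E(t)=\{v\in\mathcal B(H):\alpha_t(x)v=vx\text{ for all }x\}.$$

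By a *representation* we mean an essential one. This is a multiplicative Borel map $\sigma:E\to\mathcal B(H_\sigma)$, with $H_\sigma$ separable and nonzero, such that $\sigma(v)^*\sigma(v')=\langle v',v\rangle\mathbf 1$ on each fiber and each $\sigma(E(t))H_\sigma$ is total. It defines an $E_0$-semigroup

$$\beta^\sigma_t(x)=\sum_i\sigma(v_i)x\sigma(v_i)^*,$$

where $(v_i)$ is an orthonormal basis of $E(t)$. The semigroups $\beta^\sigma$ are exactly those cocycle conjugate to $\alpha$, and the identity representation gives $\alpha$ itself.

For bounded self-adjoint $h$, put $\sigma^h(v)=U^h_t\sigma(v)$ for $v\in E(t)$, where $U^h$ is the cocycle (1.1) for $\beta^\sigma$. This representation has semigroup $(\beta^\sigma)^h$, and $(\sigma^h)^k=\sigma^{h+k}$. Theorem 1.4 is therefore a consequence of the following.

**Theorem 3.1.** *For any representations $\sigma,\tau$ and any $\epsilon>0$, there is a compact self-adjoint $h$ with $\|h\|<\epsilon$ such that $\sigma^h$ is unitarily equivalent to $\tau$.*

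We write $x:\sigma\to\tau$ for an arbitrary bounded operator from $H_\sigma$ to $H_\tau$, considered together with these two representations. Put

$$\gamma_t(x)=\sum_i\tau(v_i)x\sigma(v_i)^*,\qquad L(x)=\sup_{t>0}\frac{\|\gamma_t(x)-x\|}{t},\qquad M_T(x)=\frac1T\int_0^T\gamma_t(x)\,dt.$$

The operator $\gamma_t(x)$ is characterized by $\gamma_t(x)\sigma(v)=\tau(v)x$ for $v\in E(t)$. Being a corner of $\beta^{\sigma\oplus\tau}$, $\gamma$ is a semigroup of normal isometries. It is $*$-strongly continuous in $t$ and respects products and adjoints. Consequently

$$L(x^*)=L(x),\qquad L(xy)\le L(x)\|y\|+\|x\|L(y),\qquad L(M_T(x))\le2\|x\|/T.\tag{3.2}$$

Moreover, $L$ is lower semicontinuous along weakly convergent sequences, and $L(e^{ia})\le L(a)$ for self-adjoint $a:\sigma\to\sigma$.

**Lemma 3.3.** *If $u:\sigma\to\tau$ is unitary and $L(u)<\infty$, then $u^*\tau(\cdot)u=\sigma^h$ for a self-adjoint $h$ with $\|h\|\le L(u)$.*

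*Proof.* The unitaries $W_t=u^*\gamma_t(u)$ form a $\beta^\sigma$-cocycle. They satisfy $u^*\tau(v)u=W_t\sigma(v)$ and $\|W_t-\mathbf 1\|\le tL(u)$.

Let $ih$ be a weak$^*$ limit of $(W_r-\mathbf 1)/r$ along a sequence $r\to0$. Since $W_r+W_r^*-2=O(r^2)$, the operator $h$ is self-adjoint. Passing to the limit in

$$\int_0^tW_s\,\beta^\sigma_s\Big(\frac{W_r-\mathbf 1}{r}\Big)ds=\frac1r\int_0^t(W_{s+r}-W_s)\,ds$$

shows that $W$ solves (1.1). ∎

Write $\nu\prec\tau$ if there are contractions $w_n:\nu\to\tau$ with $L(w_n)\to0$ and $w_n^*w_n\to\mathbf 1$ strongly. Equivalently, for any finite set of unit vectors $\xi$ and any $\epsilon>0$, there is a contraction $w$ with $L(w)<\epsilon$ and $\|w\xi\|>1-\epsilon$. By (3.2), this relation is transitive.

**Proposition 3.4.** *One has $\nu\prec\tau$ for all representations $\nu$ and $\tau$.*

Two lemmas are needed. Using Theorem 2.1, fix a representation $\sigma$ whose semigroup $\beta=\beta^\sigma$ has an absorbing state $\omega$. For real $\theta$ put $\sigma_\theta(v)=e^{i\theta t}\sigma(v)$, $v\in E(t)$. Changing the source of an operator $x$ from $\sigma$ to $\sigma_\theta$ multiplies $\gamma_t(x)$ by $e^{-i\theta t}$.

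Let $\mathcal H_\tau$ be the Hilbert space obtained from the operators $x:\sigma\to\tau$ and the seminorm $\|x\|_\omega=\omega(x^*x)^{1/2}$. Since $\omega$ is invariant, $\gamma$ induces a strongly continuous semigroup $\Gamma$ of isometries on $\mathcal H_\tau$.

Let $\Sigma(\tau)$ be the set of real $\theta$ for which there are unit vectors $x_n\in\mathcal H_\tau$ with $\Gamma_tx_n-e^{i\theta t}x_n\to0$, uniformly for bounded $t$. If $\Gamma$ is unitary, then $\Sigma(\tau)$ is the spectrum of its self-adjoint generator. Otherwise $\Gamma$ contains the shift on $L^2(0,\infty)$, by the Wold decomposition, and $\Sigma(\tau)=\mathbb R$. In either case $\Sigma(\tau)$ is closed and nonempty.

**Lemma 3.5.** *If $\theta_1,\dots,\theta_m\in\Sigma(\tau)$ are distinct, then $\sigma_{\theta_1}\oplus\dots\oplus\sigma_{\theta_m}\prec\tau$.*

*Proof.* Fix $T,\epsilon>0$. Approximate eigenvectors of the isometries $\Gamma_t$ for distinct frequencies are asymptotically orthogonal. After orthonormalizing, we find operators $x_j:\sigma\to\tau$ with

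$$\omega(x_i^*x_j)=\delta_{ij},\qquad\|e^{-i\theta_jt}\gamma_t(x_j)-x_j\|_\omega\le\epsilon/m\quad(0\le t\le T).$$

Consider the bounded sequence of rows

$$y_n=(\gamma_n(x_1),\dots,\gamma_n(x_m)):\textstyle\bigoplus_j\sigma_{\theta_j}\to\tau.$$

For all $x,x':\sigma\to\tau$, we have $\gamma_n(x)^*\gamma_n(x')=\beta_n(x^*x')\to\omega(x^*x')\mathbf 1$ weakly. Hence $y_n^*y_n\to\mathbf 1$ weakly, and for every vector $\zeta$,

$$\limsup_n\|(\gamma_t(y_n)-y_n)\zeta\|\le\epsilon\|\zeta\|\qquad(0\le t\le T).$$

Choose finite rank projections $F_n$ increasing to $\mathbf 1$ so slowly that $\|F_n(y_n^*y_n-\mathbf 1)F_n\|\to0$. The contractions $z_n=y_nF_n/\max(1,\|y_nF_n\|)$ satisfy $z_n-y_n\to0$ strongly. So $\gamma_t(z_n-y_n)\to0$ strongly for each $t$.

Put $w_n=M_T(z_n)$. Then $L(w_n)\le2/T$. Fatou's lemma gives $\limsup_n\|(w_n-y_n)\zeta\|\le\epsilon\|\zeta\|$, and therefore $\liminf_n\|w_n\zeta\|\ge(1-\epsilon)\|\zeta\|$. Since $T$ and $\epsilon$ are arbitrary, the lemma follows. ∎

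**Lemma 3.6.** *$\Sigma(\tau)=\mathbb R$ for every $\tau$.*

*Proof.* We first show that $\Sigma(\sigma)+\Sigma(\tau)\subseteq\Sigma(\tau)$. Let $\theta'\in\Sigma(\tau)$. Lemma 3.5 gives contractions $w_n:\sigma\to\tau$ with $w_n^*w_n\to\mathbf 1$ strongly and $\|\gamma_t(w_n)-e^{i\theta't}w_n\|\le t/n$. For $x:\sigma\to\sigma$ we then have $\|w_nx\|_\omega\to\|x\|_\omega$ and

$$\|\gamma_t(w_nx)-e^{i(\theta+\theta')t}w_nx\|_\omega\le\|\gamma_t(x)-e^{i\theta t}x\|_\omega+\frac tn\|x\|_\omega.$$

This proves the inclusion. In particular, $\Sigma(\sigma)$ is a closed additive semigroup, and it suffices to prove $\Sigma(\sigma)=\mathbb R$. We may assume that $\Gamma$ is unitary on $\mathcal H_\sigma$.

Let $\xi$ be a unit eigenvector of the density of $\omega$, with eigenvalue $\lambda>0$, and let $p$ be the projection onto $\mathbb C\xi$.

Suppose $\lambda=1$. Then $x\mapsto x\xi$ identifies $\mathcal H_\sigma$ with $H_\sigma$, and $\beta_t(p)\xi=\xi$. For $t>0$ the range of $\beta_t(p)$ contains a nonzero vector $\zeta\perp\xi$. For every $x$,

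$$\langle\beta_t(x)\xi,\zeta\rangle=\langle\beta_t(pxp)\xi,\zeta\rangle=\omega(x)\langle\xi,\zeta\rangle=0.$$

This contradicts the surjectivity of $\Gamma_t$. So $\lambda<1$.

The function

$$\langle\Gamma_tp,p\rangle=\omega(p\beta_t(p))=\lambda\langle\beta_t(p)\xi,\xi\rangle$$

is real, so the spectral measure of the vector $p$ is symmetric. The function equals $\lambda$ at $t=0$ and tends to $\lambda^2<\lambda$, so it is not periodic. Thus the support of the measure is a symmetric subset of $\Sigma(\sigma)$ which lies in no proper closed subgroup of $\mathbb R$. Hence $\Sigma(\sigma)=\mathbb R$. ∎

*Proof of Proposition 3.4.* Let $S_tf(s)=f(s-t)$ on $L^2(\mathbb R)$, and let $\sigma\otimes S$ be the representation $v\mapsto\sigma(v)\otimes S_t$, $v\in E(t)$. We show that $\nu\prec\sigma\otimes S\prec\tau$.

Choose a unitary $j:\nu\to\sigma$, and choose $f\in C^1_c(0,\infty)$ with $\|f\|_2=1$. The formula $(w\xi)(s)=f(s)\gamma_s(j)\xi$ defines an isometry $w:\nu\to\sigma\otimes S$. The characterization of $\gamma_t$ gives

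$$(\gamma_t(w)\xi)(s)=f(s-t)\gamma_s(j)\xi.$$

Hence $L(w)\le\|f'\|_2$, which can be made arbitrarily small.

For the second relation, use the Fourier transform to regard $S_t$ as multiplication by $e^{i\theta t}$. Divide $[-n,n)$ into intervals $I_1,\dots,I_m$ of length $1/n$, and choose $\theta_k\in I_k$. Let $Q_n:L^2(\mathbb R)\to\mathbb C^m$ have components $\sqrt n\int_{I_k}f$. The contraction

$$\mathbf 1\otimes Q_n:\sigma\otimes S\to\textstyle\bigoplus_k\sigma_{\theta_k}$$

has $L\le1/n$, and $Q_n^*Q_n\to\mathbf 1$ strongly. Now compose it with the contractions supplied by Lemmas 3.5 and 3.6. ∎

The next two lemmas follow the pattern of Voiculescu's theorem [17], in the form given by Arveson [7]. Time averages take the place of quasicentral approximate units. We write $\nu^\infty$ for the direct sum of countably many copies of $\nu$.

**Lemma 3.7.** *For any representations $\nu,\tau$ there are isometries $y:\nu\to\tau$ with $L(y)$ arbitrarily small.*

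*Proof.* Call an operator a *mean* if it has the form $M_T(k)$ with $k$ of finite rank. If $a$ is a mean and $b_n$ is a bounded sequence, then

$$b_n\to0\text{ strongly and }L(b_n)\to0\quad\Longrightarrow\quad\|b_na\|\to0.\tag{3.8}$$

Indeed, $\|b_n\gamma_t(k)\|\le\|b_nk\|+tL(b_n)\|k\|$. Note also that for fixed $T$, the positive contractions $M_T(F)$ tend strongly to $\mathbf 1$ as the finite rank projection $F$ increases to $\mathbf 1$.

We claim that there are contractive means $w_n:\nu\to\tau$ such that

$$L(w_n)\to0,\qquad w_n^*w_n\to\mathbf 1\text{ strongly},\qquad w_n^*\to0\text{ strongly}.$$

To see this, fix $\eta>0$, finitely many unit vectors $\xi\in H_\nu$, and a finite rank projection $G$ on $H_\tau$. Choose $T>2/\eta$, and then $F$, so that $e=M_T(F)$ satisfies $\|e\xi-\xi\|<\eta$.

Apply Proposition 3.4 to the sum of $m$ copies of $\nu$, where $m>\eta^{-2}\operatorname{rank}G$. We obtain a row contraction $(x_1,\dots,x_m)$ with $L(x_j)<\eta/T$ and $\|x_j\xi\|>1-\eta$. Since $\sum_j\operatorname{trace}(Gx_jx_j^*G)\le\operatorname{rank}G$, some entry $x$ satisfies $\|Gx\|<\eta$.

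The mean $w=M_T(xF)$ satisfies $\|w-xe\|\le TL(x)<\eta$. Thus $L(w)<\eta$, $\|w\xi\|>1-3\eta$ and $\|Gw\|<2\eta$. This proves the claim.

Now fix a small $\epsilon>0$ and a dense sequence $(\xi_k)$ in $H_\nu$. Put $r_0=\mathbf 1$. Since $\cos1<2/3$, we can inductively choose positive contractive means $e_n:\nu\to\nu$ with $L(e_n)<2^{-n}\epsilon$, such that

$$r_n=(\cos e_n)r_{n-1}\quad\text{satisfies}\quad\|r_n\xi_k\|\le\tfrac23\|r_{n-1}\xi_k\|\quad(k\le n).$$

Then $r_n\to0$ strongly. Put $c_n=(\sin e_n)r_{n-1}$. Since $c_n^*c_n=r_{n-1}^*r_{n-1}-r_n^*r_n$, the column $C=(c_n):\nu\to\nu^\infty$ is an isometry.

The column $(c_1,\dots,c_n,r_n)$ is a product of $n$ isometries, of which the $k$th has $L\le2L(e_k)$. These columns converge strongly to $C$, so $L(C)\le2\epsilon$.

By (3.8), we may pass to a subsequence of $(w_n)$ for which

$$L(w_n)<2^{-n}\epsilon,\qquad\|(\mathbf 1-w_n^*w_n)e_n\|<2^{-n}\epsilon,\qquad\|w_n^*w_k\|<2^{-n-k}\epsilon\quad(k<n).$$

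The matrix $(w_n^*w_k)$ is then within $\epsilon$ of its diagonal. So the row $X=(w_n):\nu^\infty\to\tau$ is bounded, with $\|X\|^2\le1+\epsilon$ and $L(X)\le\epsilon$.

Since $|\sin s|\le|s|$, we also have $\|(\mathbf 1-w_n^*w_n)c_n\|<2^{-n}\epsilon$. Hence $z=XC$ satisfies

$$\|z^*z-\mathbf 1\|\le2\epsilon,\qquad L(z)\le5\epsilon.$$

By the binomial series and (3.2), the isometry $y=z(z^*z)^{-1/2}$ has $L(y)=O(\epsilon)$. ∎

From now on $\sigma$ is again an arbitrary representation.

**Lemma 3.9.** *Given representations $\sigma,\nu$, finitely many vectors $\xi\in H_\sigma$, and $\epsilon>0$, there is a unitary $z:\sigma\oplus\nu\to\sigma$ with $L(z)<\epsilon$ and $\|z(\xi\oplus0)-\xi\|<\epsilon$.*

*Proof.* Take an isometry $y:\nu^\infty\to\sigma$ with $L(y)<\epsilon/5$. Let $V$ be the unilateral shift on $\nu^\infty$, so that $L(V)=0$. Replacing $y$ by $yV^N$ for large $N$, we may assume $\|y^*\xi\|<\epsilon/2$ for the given vectors.

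Let $y_1$ be the restriction of $y$ to the first summand. The row

$$z=(\mathbf 1-yy^*+yVy^*,\ \ y_1)$$

is unitary. It satisfies $L(z)\le5L(y)$ and $\|z(\xi\oplus0)-\xi\|\le2\|y^*\xi\|$. ∎

Applying this lemma to both summands of $\sigma\oplus\tau$ gives unitaries from $\sigma$ to $\tau$ with arbitrarily small $L$. By Lemma 3.3, this proves Theorem 3.1 with a bounded $h$. To make $h$ compact we need a relative version.

**Lemma 3.10.** *Let $k_n$ be a bounded sequence of self-adjoint operators on $H_\sigma$ tending strongly to $0$. Fix $\epsilon>0$ and finitely many vectors $\xi$. For all large $n$ there is a unitary $u:\sigma^{k_n}\to\sigma$ with $L(u)<\epsilon$ and $\|u\xi-\xi\|<\epsilon$.*

*Proof.* Regard the identity operator as $j_n:\sigma^{k_n}\to\sigma$. Then $\gamma_t(j_n)=(U^{k_n}_t)^*$, which tends $*$-strongly to $\mathbf 1$ by (1.1). Fix $T>3\pi/\epsilon$ and put $w_n=M_T(j_n)$. On $\sigma^{k_n}\oplus\sigma$ define the unitary

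$$Y_n=\exp\frac\pi2\begin{pmatrix}0&-w_n^*\\w_n&0\end{pmatrix}.$$

We have $L(Y_n)\le\pi/T<\epsilon/3$. Since $w_n\to\mathbf 1$ $*$-strongly, $Y_n(\xi\oplus0)\to0\oplus\xi$. Fix $n$ so large that the error here is less than $\epsilon/3$.

Lemma 3.9 gives unitaries $z_1$ and $z_2$ from $\sigma^{k_n}\oplus\sigma$ to $\sigma^{k_n}$ and $\sigma$ respectively. They have $L<\epsilon/3$, and they take $\xi\oplus0$ and $0\oplus\xi$ respectively to within $\epsilon/3$ of $\xi$. Put $u=z_2Y_nz_1^*$. ∎

*Proof of Theorem 3.1.* Put $\epsilon_n=2^{-n-1}\epsilon$ for $n\ge0$, and choose dense sequences $(\xi_j)$ in $H_\sigma$ and $(\zeta_j)$ in $H_\tau$. We construct self-adjoint operators $h_n,k_n$ and unitaries $u_n$ such that

$$h_n\text{ has finite rank},\qquad\|k_n\|<\epsilon_n,\qquad u_n^*\tau(\cdot)u_n=\sigma^{h_n+k_n}.$$

The bounded case of the theorem starts the induction, with $h_0=0$.

Given the $n$th stage, put $h_{n+1}=h_n+Fk_nF$ for a finite rank projection $F$. Then $\sigma^{h_{n+1}}$ is the perturbation of $\sigma^{h_n+k_n}$ by $Fk_nF-k_n$, which tends strongly to $0$ as $F$ increases to $\mathbf 1$. For large $F$, Lemma 3.10 gives a unitary

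$$u:\sigma^{h_{n+1}}\to\sigma^{h_n+k_n},\qquad L(u)<\epsilon_{n+1},$$

which moves each $\xi_j$ and each $u_n^*\zeta_j$, $j\le n$, by less than $2^{-n}$. Put $u_{n+1}=u_nu$. Lemma 3.3 provides $k_{n+1}$.

Both $u_n$ and $u_n^*$ converge strongly, so $u_n$ converges to a unitary $u_\infty$. Since $\|h_{n+1}-h_n\|<\epsilon_n$, the $h_n$ converge in norm to a compact $h$ with $\|h\|<\epsilon$. In the limit, $u_\infty^*\tau(\cdot)u_\infty=\sigma^h$. ∎

## 4. Purity and category

We now deduce Theorem 1.3. Category arguments of this kind are traditional in ergodic theory, and Marrakchi and Vaes [14] apply them to cocycle perturbations of actions on factors.

*Proof of Theorem 1.3.* For a representation $\tau$, let $\mathcal K(\tau)$ be the set of $h\in\mathcal K$ such that $\alpha^h$ is conjugate to $\beta^\tau$. Theorem 1.4, applied to each $\alpha^k$ with $k\in\mathcal K$, shows that $\mathcal K(\tau)$ is dense.

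Choose $\sigma$ so that $\beta^\sigma$ has an absorbing state. The density of $\mathcal K(\sigma)$ is assertion (2).

Let $(\rho_i)$ be a norm dense sequence of normal states. The quantity in (1.2) is nonincreasing in $t$, so $\alpha^h$ is pure exactly when $h$ belongs to

$$\mathcal P=\bigcap_{i,j,n}\ \bigcup_{t\ge0}\big\{h:\|(\rho_i-\rho_j)\circ\alpha^h_t\|<1/n\big\}.$$

This is a $G_\delta$ set. It is dense because it contains $\mathcal K(\sigma)$.

Fix a normal state $\rho$ and put

$$d_h(s,t)=\|\rho\circ\alpha^h_s-\rho\circ\alpha^h_t\|.$$

This is continuous in $h$. If $\alpha^h$ has an absorbing state, then $d_h(s,t)\to0$ as $s,t\to\infty$.

If instead $h\in\mathcal K(\sigma\otimes S)$, then $d_h(s,t)\to2$ as $t\to\infty$ for each fixed $s$. To see this, identify $\alpha^h$ with $\beta^\sigma\otimes\operatorname{Ad}S$, and test on $\mathbf 1\otimes\chi_I$ for a long bounded interval $I$. The value of $\rho\circ\alpha_s^h$ there is nearly $1$, while the value of $\rho\circ\alpha_t^h$ tends to $0$.

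The open sets

$$\mathcal O_n=\{h:d_h(s,t)>1\text{ for some }s,t>n\}$$

are therefore dense. By Baire's theorem, $\mathcal G=\mathcal P\cap\bigcap_n\mathcal O_n$ is a dense $G_\delta$. For $h\in\mathcal G$, the semigroup $\alpha^h$ is pure and has no absorbing state, so it has no normal invariant state.

It remains to count conjugacy classes. For pure $\alpha^h$, changing $\rho$ changes $d_h(s,t)$ by an amount which tends to $0$ as $s,t\to\infty$. Hence $d_h(s,t)-d_k(s,t)\to0$ whenever $\alpha^h$ and $\alpha^k$ are pure and conjugate. The open sets

$$\mathcal O'_n=\{(h,k):d_h(s,t)>d_k(s,t)+1\text{ for some }s,t>n\}$$

contain $\mathcal K(\sigma\otimes S)\times\mathcal K(\sigma)$, so they are dense in $\mathcal K\times\mathcal K$.

Mycielski's theorem [12, Theorem 19.1] says that if $X$ is a nonempty perfect Polish space, then each residual subset of $X\times X$ contains all pairs of distinct points of some Cantor set in $X$. Apply this to an open ball of $\mathcal K$ and the set $(\mathcal G\times\mathcal G)\cap\bigcap_n\mathcal O'_n$. ∎

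For the remaining results we need two facts about a CP semigroup $\phi$, that is, a continuous semigroup of normal unital completely positive maps on $\mathcal B(K)$.

First, $\phi$ has a minimal dilation ([8], [5, Chapter 8]). This is an $E_0$-semigroup $\beta$ on $\mathcal B(H)$, with $H\supseteq K$, such that the projection $P$ onto $K$ satisfies

$$P\beta_t(x)P=\phi_t(PxP),\qquad\beta_t(P)\uparrow\mathbf 1.\tag{4.1}$$

Every $E_0$-semigroup satisfying (4.1) can be compressed to the minimal one.

Second, suppose that $\phi$ has a bounded generator and does not consist of automorphisms. Then its minimal dilation is cocycle conjugate to a CAR/CCR flow of positive index [6, Theorem 2.3 and Corollary 4.21]. The index is $1$ when the generator has the form $x\mapsto a^*xa+g^*x+xg$ with $a$ nonscalar.

**Proposition 4.2.** *Let $\epsilon_n\downarrow0$. There is a proper $E_0$-semigroup $\alpha$ such that $\alpha^h$ is not pure for any $h\in\mathcal K$ whose singular values are $O(\epsilon_n)$.*

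*Proof.* Choose integers $N_k$, $k\ge0$, with $N_k^{-1}\sum_{n\le N_k}\epsilon_n^2\le2^{-k}$. Let $K=\bigoplus_k\mathbb C^{N_k}$, with coordinate projections $P_k$, and let $\varphi_k$ be the state with density $P_k/N_k$. Put

$$\Phi(x)=\sum_k\varphi_{k+1}(x)P_k,\qquad\phi_t=\exp t(\Phi-\mathrm{id}).$$

Then $\varphi_0\circ\phi_t=e^{-t}\sum_kt^k\varphi_k/k!$. Let $\beta$ be the minimal dilation of $\phi$, and put $\alpha=\beta\otimes\mathrm{id}_{M_2}$.

Let $\rho_1,\rho_2$ be the products of $\varphi_0(P\cdot P)$ with two orthogonal vector states of $M_2$, and let $D_1,D_2$ be their densities. Then $\|\rho_1\circ\alpha_t-\rho_2\circ\alpha_t\|=2$ for all $t$. The density of $\rho_j\circ\alpha_t$ is a Poisson average of normalized projections of ranks $N_k$. For $h$ as in the statement, Ky Fan's inequality gives

$$\rho_j(\alpha_t(h^2))\le Ce^{-t}\sum_k\frac{t^k}{k!}2^{-k}=Ce^{-t/2}.$$

We now use Cook's method from scattering theory. The derivative of $U^h_tD_j^{1/2}$ has Hilbert–Schmidt norm at most $\sqrt Ce^{-t/4}$. So $U^h_tD_j^{1/2}$ converges in that norm to an operator $B_j$. The state $\rho'_j$ with density $B_jB_j^*$ then satisfies

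$$\|\rho'_j\circ\alpha^h_t-\rho_j\circ\alpha_t\|\to0.$$

Hence (1.2) fails for $\alpha^h$ and the pair $\rho'_1,\rho'_2$. ∎

## 5. Eigenvalue lists and dilation theory

Absorbing states pass to dilations. Indeed, suppose that (4.1) holds and that $\omega$ is absorbing for $\phi$. For any normal state $\rho$ and large $s$, the state $\rho\circ\beta_s$ is close in norm to a state supported in $P$. Hence $\omega(P\cdot P)$ is absorbing for $\beta$, and it has the same list as $\omega$.

The next lemma uses the usual inductive limit construction of dilations.

**Lemma 5.1.** *Let $E'$ be a product subsystem of $E$, possibly with one dimensional fibers. If the semigroup of some representation $\nu$ of $E'$ has an absorbing state with list $\Lambda$, then the same is true of some representation of $E$.*

*Proof.* Put $K=H_\nu$, and let $(f_i)$ be an orthonormal basis of $E'(t)$. Define isometries

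$$j_t:K\to E(t)\otimes K,\qquad j_t\xi=\sum_if_i\otimes\nu(f_i)^*\xi.$$

They satisfy $(\mathbf 1\otimes j_t)j_s=j_{s+t}$. So the maps $\mathbf 1\otimes j_t:E(s)\otimes K\to E(s+t)\otimes K$ form an inductive system. Its limit is a separable Hilbert space containing $K$.

Left multiplication on this space defines an essential representation $\tau$ of $E$. It is Borel because the bases $(f_i)$ can be chosen as Borel sections.

On $K$, the operator $\tau(v)^*$ equals $\nu(v)^*$ for $v\in E'(t)$, and it vanishes for $v\in E(t)\ominus E'(t)$. Moreover, $\beta^\tau_t(P)$ is the projection onto $E(t)\otimes K$. Thus (4.1) holds with $\beta=\beta^\tau$ and $\phi=\beta^\nu$. ∎

**Proposition 5.2.** *Let $\Lambda=(\lambda_k)$ have at least two nonzero terms. There is a CP semigroup with bounded generator $\mathcal L(x)=a^*xa+g^*x+xg$, where $a$ is nonscalar, which has an absorbing state with list $\Lambda$.*

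The matrix $g$ below is of the kind used in balanced realizations of Hankel operators by Ober and by Megretskii, Peller and Treil [15]. The dissipation argument goes back to Frigerio [11].

*Proof.* Let $K=\ell^2(\{k:\lambda_k>0\})$ and $s_k=\sqrt{\lambda_k}$. Let $D=\operatorname{diag}(\lambda_k)$ be the density of the faithful state $\omega$. Consider the unit vector $\eta=(s_k)$ and the vector $\zeta=(s_k^2)$. Write $p_\eta=\langle\cdot,\eta\rangle\eta$ and $p_\zeta=\langle\cdot,\zeta\rangle\zeta$. Put

$$a=\frac{\langle\cdot,\eta\rangle\zeta}{\|\zeta\|},\qquad g=g_0+i\operatorname{diag}(1/k),\qquad(g_0)_{jk}=-\frac{s_j^2s_k}{s_j+s_k}.$$

The operator $g_0$ is Hilbert–Schmidt, since $|(g_0)_{jk}|\le s_js_k$. Comparing matrix entries gives

$$a^*a=p_\eta=-(g+g^*),\qquad aDa^*=p_\zeta=-(gD+Dg^*).\tag{5.3}$$

So $\phi_t=e^{t\mathcal L}$ is a CP semigroup which leaves $\omega$ invariant.

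We claim that $\eta$ is cyclic for $g$. By (5.3), its cyclic subspaces for $g$ and for $g^*$ coincide. Let $e$ be the projection onto their orthogonal complement. Then $e$ commutes with $g$, and $e\eta=0$. Moreover,

$$\|e\zeta\|^2=-\operatorname{trace}\big(eD(g+g^*)\big)=\langle eD\eta,\eta\rangle=0.$$

Hence $X=eD$ satisfies $gX+Xg^*=0$. Multiplying by $X^*$ and taking the real part of the trace gives $\|X^*\eta\|^2+\|X\eta\|^2=0$. It follows that $Xg^{*n}\eta=(-g)^nX\eta=0$ for all $n$. So $eD(\mathbf 1-e)=0$, and $e$ commutes with $D$.

Each row and each column of $g_0$ has the form $f(D)\eta$ with $f$ bounded. Therefore $eg_0=g_0e=0$, and $e$ commutes with $\operatorname{diag}(1/k)$. Thus $e$ is diagonal. Since no coordinate of $\eta$ vanishes, $e=0$. This proves the claim.

Now let $x$ be self-adjoint and put $x_t=\phi_t(x)$. From the identity

$$\mathcal L(y^*y)-\mathcal L(y^*)y-y^*\mathcal L(y)=[y,a]^*[y,a]$$

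and the invariance of $\omega$, we get

$$\frac d{dt}\,\omega(x_t^2)=-\|[x_t,a]\|_\omega^2.$$

The right side is integrable and uniformly continuous in $t$, so it tends to $0$.

Let $y$ be a weak$^*$ cluster point of $x_t$ as $t\to\infty$. Since $\omega$ is faithful, each $y_s=\phi_s(y)$ commutes with $a$, and hence with $a^*$. Consequently $\eta$ is an eigenvector of $y_s$, say $y_s\eta=c(s)\eta$. Also $\mathcal L(y_s)=y_sg-gy_s$ by (5.3), so $y_s=e^{-sg}ye^{sg}$. Thus

$$ye^{sg}\eta=c(s)e^{sg}\eta.$$

The continuous function $c$ takes values in the countable set of eigenvalues of $y$, so it is constant. Cyclicity shows that $y$ is a scalar, which must be $\omega(x)$.

We have proved that $\rho\circ\phi_t\to\omega$ weakly for every normal state $\rho$. Weak convergence of density operators to a density operator implies convergence in trace norm. So $\omega$ is absorbing. ∎

*Proof of Theorem 1.5.* Assume (1). The subsystem of $E$ generated by the units is an exponential product system of positive index [5, Chapter 6]. It therefore contains a copy $E'$ of the exponential system of index $1$.

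Suppose $\Lambda$ has at least two nonzero terms. The minimal dilation of the semigroup of Proposition 5.2 has product system $E'$, and it has an absorbing state with list $\Lambda$. If instead $\Lambda=(1,0,\dots)$, take for $E'$ the subsystem spanned by one unit, represented on $\mathbb C$. In both cases Lemma 5.1 gives a representation $\tau$ of $E$ with the required absorbing state. Since $\mathcal K(\tau)$ is dense, (2) holds.

That (2) implies (3) is immediate.

Finally, assume (3). Let $\beta$ be the perturbation, and let $P$ be the support of its absorbing state. Then $\beta_t(P)\uparrow\mathbf 1$, and the compression of $\beta$ to $P$ is a CP semigroup on $M_r(\mathbb C)$. It has an absorbing state and $r\ge2$, so it does not consist of automorphisms. Its minimal dilation $\beta'$ is therefore spatial of positive index.

The semigroup $\beta'$ is a compression of $\beta$ to a subspace $H'$. For $v$ in the fiber over $t$ of its product system, the formula

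$$\tilde v\,x\xi=\beta_t(x)v\xi\qquad(x\in\mathcal B(H),\ \xi\in H')$$

defines an element $\tilde v$ of the product system of $\beta$. The map $v\mapsto\tilde v$ is multiplicative and preserves inner products. So $\beta$, and with it $\alpha$, has two units which are not proportional. This is (1). ∎

*Remark.* Two $E_0$-semigroups with absorbing states and anti-isomorphic product systems can be assembled into an interaction [3, §1]. Theorem 1.5 therefore removes the finiteness hypothesis from Theorem A of [3]. In addition, every product system comes from an $E_0$-semigroup [5]. Applying Theorem 2.1 to $E$ and to its opposite shows that every proper $E_0$-semigroup is cocycle conjugate to the future of an interaction.
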